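\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The maximum of the $\Sine$ counting process\\ by a tournament argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Holcomb and Paquette on the maximum deviation of the $\Sine$ counting process, for every $\beta>0$ and with convergence in $L^1$. The lower bound comes from an induction on the expected maximum, whose only input is a central limit theorem in fixed dimension. The upper bound comes from an exponential supermartingale. No change of measure, barrier event or second moment method is needed.
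\end{abstract}

Fix $\beta>0$, and let $Z$ be a complex Brownian motion with independent standard real and imaginary parts and filtration $(\F_t)$. Valk\'o and Vir\'ag \cite{VV} construct the bulk limit $\Sine$ of the Gaussian $\beta$--ensemble from the stochastic sine equation
\begin{equation}\label{eq:sde}
 d\alpha_{\lambda,t}=\lambda\tfrac\beta4e^{-\beta t/4}\,dt+\re\big[(e^{-i\alpha_{\lambda,t}}-1)\,dZ_t\big],
 \qquad \alpha_{\lambda,0}=0,\quad\lambda\in\R.
\end{equation}
The limits $\alpha_{\lambda,\infty}$ exist almost surely, and for each $\lambda>0$ the number of points of $\Sine$ in $[-\lambda,\lambda]$ is almost surely $N(\lambda)=(\alpha_{\lambda,\infty}-\alpha_{-\lambda,\infty})/2\pi$.

The fluctuations of $N$ resemble a log--correlated Gaussian field; see \cite{Arguin} for a survey of such fields. For the characteristic polynomials of circular ensembles, the maximum has been determined with increasing precision in \cite{ABB,PZ,CMN,PZ2}, and \cite{Lambert} obtains the leading order by another method. Large values of a related field, the modulus of the canonical product over $\Sine$, are studied in \cite{BSZ,Gorbunov} through exponential moments. For $N$ itself, Holcomb and Paquette \cite{HP} proved the following, with convergence in probability.

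\begin{theorem}\label{thm:main}
For every $\beta>0$, as $x\to\infty$,
\[
 \frac{\max_{0\le\lambda\le x}\big[N(\lambda)-\frac\lambda\pi\big]}{\log x}\longrightarrow\frac{2}{\sqrt\beta\,\pi}
\]
in $L^1$, and hence in probability.
\end{theorem}

Most of the work in \cite{HP} goes into the lower bound. It is a second moment argument restricted to a tube event, and it needs tail estimates under tilted measures and two--point bounds in two regimes. We replace all of this by an induction that bounds the \emph{expectation} of the maximum from below, without estimating the probability of any rare event. Since the upper bound matches, concentration follows. Besides textbook probability, we use only the elementary properties of \eqref{eq:sde} listed at the start of Section~\ref{sec:tools}.

From \cite{HP} we keep the martingales $M_\lambda$ and times $T_\lambda$ below, the picture of their correlations, and the ideas behind Propositions~\ref{prop:stop} and~\ref{prop:osc}, which we prove here in the simple forms we need. Central limit theorems for \eqref{eq:sde} and related equations were derived from vanishing oscillatory integrals in \cite{KVV}. The correction term in Proposition~\ref{prop:exp} is an instance of the perturbed test function method \cite{Kushner}. The induction is in the spirit of the Fernique--Talagrand lower bounds for Gaussian processes \cite[Chapter 2]{Talagrand}, which add up a gain in the expected maximum at each scale. Cutting time into long blocks to reach a sharp constant is familiar from branching models; see for example \cite{Kistler,AM}.

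\subsection*{Heuristic}

We first fix notation. The martingale
\begin{equation}\label{eq:M}
 M_{\lambda,t}=\re\int_0^t(e^{-i\alpha_{\lambda,s}}-e^{-i\alpha_{-\lambda,s}})\,dZ_s
\end{equation}
equals $\alpha_{\lambda,t}-\alpha_{-\lambda,t}-2\lambda(1-e^{-\beta t/4})$, so that $M_{\lambda,\infty}=2\pi N(\lambda)-2\lambda$. The brackets are
\begin{equation}\label{eq:bracket}
 [M_\lambda,M_\mu]_t=\sum_{\sigma,\sigma'\in\{1,-1\}}\sigma\sigma'\int_0^t\cos(\alpha_{\sigma\lambda,s}-\alpha_{\sigma'\mu,s})\,ds.
\end{equation}
In particular,
\begin{equation}\label{eq:qv}
 d[M_\lambda]_t=\big(2-2\cos(\alpha_{\lambda,t}-\alpha_{-\lambda,t})\big)\,dt\le4\,dt.
\end{equation}
Put $T_\lambda=\frac4\beta\log\lambda$. After time $T_x$, none of the martingales with $\lambda\le x$ moves much.

\begin{proposition}\label{prop:stop}
For every integer $x\ge1$,
\[
 \E\max_{\lambda\in\{1,\dots,x\}}|M_{\lambda,\infty}-M_{\lambda,T_x}|\le4\pi+4.
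\]
\end{proposition}

\noindent The proof is in Section~\ref{sec:tools}. Our task is therefore to show that
\[
 M^*_x=\max_{\lambda\in\{1,\dots,x\}}M_{\lambda,T_x}
\]
is close to $\frac4{\sqrt\beta}\log x$.

Here is the idea. A cosine in \eqref{eq:bracket} oscillates quickly at time $t$ if its two parameters differ by much more than $e^{\beta t/4}$. Martingales whose parameters are that far apart move like independent Brownian motions with variance $2$ per unit time. Now hold a knockout tournament among the $\lambda$, with $n$ players in each match and rounds of duration $\tau\approx\frac4\beta\log n$. The player with the largest value of $M$ advances. Each round multiplies the spacing between survivors by about $n$, and it multiplies $e^{\beta t/4}$ by the same factor, so opponents always move almost independently. The expected gain per round is then at least about
\[
 \sqrt{2\tau}\sqrt{2\log n}\approx\tfrac4{\sqrt\beta}\log n,
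\]
and there are about $\log x/\log n$ rounds. We can keep $n$ and $\tau$ fixed while $x\to\infty$, which is why a central limit theorem without any rate suffices.

\section{Background tools}\label{sec:tools}

We write $C$ for finite constants that depend only on $\beta$ and may change from line to line. From \cite[Proposition 9 (i), (iii), (iv), (vii)]{VV} we take the following facts.
\begin{itemize}
\item[(a)] For each $\lambda\in\R$, the limit $\alpha_{\lambda,\infty}$ exists almost surely and has mean $\lambda$.
\item[(b)] For $\lambda\ge\mu$, almost surely $t\mapsto\lfloor(\alpha_{\lambda,t}-\alpha_{\mu,t})/2\pi\rfloor$ is nondecreasing.
\end{itemize}

\subsection*{The delayed proof}

\begin{proof}[Proof of Proposition~\ref{prop:stop}]
Let $D_\lambda=\alpha_{\lambda,\infty}-\alpha_{\lambda,T_x}$. By (a) and \eqref{eq:sde}, $\E D_\lambda=\lambda/x$. By (b), $D_\lambda\ge D_\mu-2\pi$ whenever $\lambda\ge\mu$. Hence for $1\le\lambda\le x$,
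\[
 -2\pi\le D_\lambda-D_{-\lambda}\le D_x-D_{-x}+4\pi.
\]
The right side is at least $2\pi$, so it bounds $|D_\lambda-D_{-\lambda}|$. It does not depend on $\lambda$ and has mean $4\pi+2$. Since $M_{\lambda,\infty}-M_{\lambda,T_x}=D_\lambda-D_{-\lambda}-2\lambda/x$, the claim follows.
\end{proof}

\subsection*{Oscillatory integrals}

\begin{proposition}\label{prop:osc}
Let $\lambda\ne\mu$, and let $\alpha_\lambda,\alpha_\mu$ solve the equation in \eqref{eq:sde} from arbitrary deterministic initial values. Put $\eps_t=e^{\beta t/4}/|\lambda-\mu|$. There is a continuous martingale $Y$ with $Y_0=0$ such that, for all $t\ge0$,
\[
 \Big|\int_0^t\cos(\alpha_{\lambda,s}-\alpha_{\mu,s})\,ds+Y_t\Big|\le C\eps_t
 \qquad\text{and}\qquad d[Y]_t\le C\eps_t^2\,dt.
\]
In particular, the integral has $L^2$ norm at most $C\eps_t$.
\end{proposition}

\begin{proof}
We may assume $\lambda>\mu$. Put $\phi=\alpha_\lambda-\alpha_\mu$ and $h_t=\frac4\beta\eps_t$. Then $d\phi_t=h_t^{-1}dt+dR_t$, where $R$ is a martingale with $d[R]_t\le4\,dt$. By It\^o's formula,
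\[
 d(h_t\sin\phi_t)=\cos\phi_t\,dt+h_t\cos\phi_t\,dR_t+h_t\sin\phi_t\,\big(\tfrac\beta4\,dt-\tfrac12\,d[R]_t\big).
\]
Take $Y_t=\int_0^th_s\cos\phi_s\,dR_s$ and integrate, using $h_0\le h_t$ and $\int_0^th_s\,ds\le\frac4\beta h_t$. The last assertion holds because $\E Y_t^2=\E[Y]_t\le C\eps_t^2$.
\end{proof}

\subsection*{Martingale bounds}

We need two consequences of Proposition~\ref{prop:osc}, one for each half of the theorem. In the first, we add a multiple of $Y$ to the exponent to cancel the random part of the bracket.

\begin{proposition}\label{prop:exp}
Let $\theta=\sqrt\beta/2$. For $1\le\lambda\le x$,
\[
 \E\,e^{\theta M_{\lambda,T_x}}\le Cx^2/\lambda.
\]
\end{proposition}

\begin{proof}
Write $T=T_x$. Take $Y$ from Proposition~\ref{prop:osc} for the pair $(\lambda,-\lambda)$, and stop it at time $T_\lambda$. On $[0,T_\lambda]$ we have $\eps_t\le1$, and $\int_0^{T_\lambda}\eps_t\,dt\le C$. Hence $[Y]_T\le C$, and $|[M_\lambda,Y]_T|\le C\int_0^{T_\lambda}\eps_t\,dt\le C$ by the Kunita--Watanabe inequality. Using the identity in \eqref{eq:qv} before $T_\lambda$ and the inequality afterwards,
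\[
 [M_\lambda]_T\le2T_\lambda+2Y_T+C+4(T-T_\lambda).
\]
As $\theta^2T_\lambda=\log\lambda$, the martingale $U=\theta M_\lambda+\theta^2Y$ satisfies
\[
 \tfrac12[U]_T\le\tfrac{\theta^2}2[M_\lambda]_T+C\le\log(x^2/\lambda)+\theta^2Y_T+C.
\]
Thus $\theta M_{\lambda,T}\le U_T-\frac12[U]_T+\log(x^2/\lambda)+C$. The claim follows because $\exp(U-\frac12[U])$ is a supermartingale started at $1$.
\end{proof}

The second consequence describes a single match of the tournament.

\begin{proposition}\label{prop:match}
Fix an integer $n\ge1$ and $\tau>0$. Let $G_1,\dots,G_n$ be independent centered Gaussians of variance $2\tau$, and put $g=\E\max_jG_j-1$. There is an integer $L=L(n,\tau,\beta)\ge1$ with the following property. If $s\ge0$, and $0=\lambda_0<\lambda_1<\dots<\lambda_n$ have all gaps $\lambda_j-\lambda_{j-1}\ge Le^{\beta s/4}$, then almost surely
\[
 \E\Big[\max_{1\le j\le n}M_{\lambda_j,s+\tau}\,\Big|\,\F_s\Big]\ge\frac1n\sum_{j=1}^nM_{\lambda_j,s}+g.
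\]
\end{proposition}

\begin{proof}
Given $\F_s$, the processes $t\mapsto\alpha_{\pm\lambda_j,s+t}$ solve the equation in \eqref{eq:sde} with parameters $\pm\lambda_je^{-\beta s/4}$, started from their values at time $s$. By the Markov property, it suffices to find $L$ such that
\begin{equation}\label{eq:match}
 \E\max_j\,(y_j+X_j)\ge\frac1n\sum_jy_j+g,\qquad\text{where } X_j=M_{\lambda_j,\tau},
\end{equation}
for all $y\in\R^n$, all parameters with gaps at least $L$, and all deterministic initial values of the $\alpha_{\pm\lambda_j}$. Here $M$ is still defined by \eqref{eq:M}, so \eqref{eq:bracket} and \eqref{eq:qv} remain valid. Suppose that no $L$ works. Choose a counterexample for each $L$, and let $L\to\infty$.

The $2n$ numbers $\pm\lambda_1,\dots,\pm\lambda_n$ are at least $L$ apart. By \eqref{eq:bracket} and Proposition~\ref{prop:osc}, $[M_{\lambda_j},M_{\lambda_l}]_\tau\to2\tau\mathbf 1\{j=l\}$ in probability. Fix $\xi\in\R^n$ and let $K=\sum_j\xi_jM_{\lambda_j}$. Then $[K]_\tau\le4n\tau|\xi|^2$, and $[K]_\tau\to2\tau|\xi|^2$ in probability. On $[0,\tau]$ the local martingale $\exp(iK+\frac12[K])$ is bounded, so it has mean $1$. By bounded convergence,
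\[
 \big|e^{\tau|\xi|^2}\,\E e^{i\xi\cdot X}-1\big|\le\E\big|e^{\tau|\xi|^2}-e^{[K]_\tau/2}\big|\to0.
\]
Thus $X$ converges in law to $G=(G_1,\dots,G_n)$. Since $\E X_j^2\le4\tau$, Skorokhod's representation and uniform integrability give a coupling in which $\E\max_j|X_j-G_j|\to0$.

Let $J$ be the index of the largest $G_j$, which is uniform on $\{1,\dots,n\}$. Whatever $y$ is,
\[
 \E\max_j\,(y_j+X_j)\ge\E(y_J+X_J)\ge\frac1n\sum_jy_j+\E\max_jG_j-\E\max_j|X_j-G_j|.
\]
So \eqref{eq:match} holds for the chosen counterexample once $L$ is large, a contradiction.
\end{proof}

\section{Main theorem}

\subsection*{The upper bound}

\begin{proposition}\label{prop:upper}
As $x\to\infty$ through the integers,
\[
 \E\Big(M^*_x-\tfrac4{\sqrt\beta}\log x\Big)_+=O(\log\log x).
\]
\end{proposition}

\begin{proof}
Summing Proposition~\ref{prop:exp} over $\lambda=1,\dots,x$ gives $\E e^{\theta M_x^*}\le Cx^2\log x$ for $x\ge2$. By $a_+\le\log(1+e^a)$ and Jensen's inequality,
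\[
 \E(\theta M^*_x-2\log x)_+\le\log(1+C\log x).
\]
Now divide by $\theta=\sqrt\beta/2$.
\end{proof}

\subsection*{The tournament and the lower bound}

\begin{proposition}\label{prop:lower}
As $x\to\infty$ through the integers,
\[
 \liminf\frac{\E M^*_x}{\log x}\ge\frac4{\sqrt\beta}.
\]
\end{proposition}

\begin{proof}
Fix $n$, let $\tau=\frac4\beta\log(2n)$, and take $g$ and $L$ from Proposition~\ref{prop:match}. Call a set of $L(2n)^k$ consecutive positive integers a \emph{$k$--block}. We show by induction on $k\ge0$ that
\begin{equation}\label{eq:induction}
 \E\max_{\lambda\in I}M_{\lambda,k\tau}\ge kg\qquad\text{for every $k$--block }I.
\end{equation}
For $k=0$ both sides vanish. Assume \eqref{eq:induction} for $k$, and let $I$ be a $(k+1)$--block. Cut $I$ into $2n$ consecutive $k$--blocks, and let $I_1,\dots,I_n$ be the second, the fourth, and so on. Since $L(2n)^k=Le^{\beta k\tau/4}$, every choice of $\lambda_j\in I_j$ satisfies the gap condition of Proposition~\ref{prop:match} at time $s=k\tau$.

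Let $\Lambda_j$ be the smallest maximizer of $M_{\lambda,k\tau}$ over $\lambda\in I_j$. The vector $(\Lambda_1,\dots,\Lambda_n)$ is $\F_{k\tau}$--measurable and takes finitely many values, so we may apply Proposition~\ref{prop:match} on the event that it takes each of them. This gives
\[
 \E\max_{\lambda\in I}M_{\lambda,(k+1)\tau}
 \ge\E\max_jM_{\Lambda_j,(k+1)\tau}
 \ge\frac1n\sum_{j=1}^n\E\max_{\lambda\in I_j}M_{\lambda,k\tau}+g
 \ge(k+1)g,
\]
which completes the induction.

For $x\ge L$, let $k=\lfloor\log(x/L)/\log(2n)\rfloor$. Then $\{1,\dots,x\}$ contains a $k$--block and $k\tau\le T_x$. A maximum of finitely many martingales is a submartingale, so \eqref{eq:induction} gives $\E M^*_x\ge kg$. Writing $m_n$ for the expected maximum of $n$ independent standard Gaussians, we obtain
\[
 \liminf_{x\to\infty}\frac{\E M_x^*}{\log x}\ge\frac g{\log(2n)}
 =\frac4{\sqrt\beta}\cdot\frac{m_n}{\sqrt{2\log(2n)}}-\frac1{\log(2n)}.
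\]
Finally, let $n\to\infty$ and use the classical asymptotic $m_n\sim\sqrt{2\log n}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

For integers $x\ge2$, let $A_x=M_x^*/\log x-4/\sqrt\beta$. Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\E(A_x)_+\to0$ and $\liminf\E A_x\ge0$. Therefore
\[
 \E|A_x|=2\,\E(A_x)_+-\E A_x\to0.
\]
By Proposition~\ref{prop:stop}, the variables $S_x=\max_{\lambda\in\{1,\dots,x\}}M_{\lambda,\infty}$ then satisfy $S_x/\log x\to4/\sqrt\beta$ in $L^1$. Since $N$ is nondecreasing and $M_{\lambda,\infty}=2\pi N(\lambda)-2\lambda$, for every real $x\ge1$ we have
\[
 S_{\lfloor x\rfloor}\le2\pi\max_{0\le\lambda\le x}\Big[N(\lambda)-\frac\lambda\pi\Big]\le S_{\lceil x\rceil}+2.
\]
Dividing by $2\pi\log x$ proves the theorem.\qed

\end{document}
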